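\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\Prob}{\mathbb P}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}}

\title[Exact decompositions into rainbow forests]{Exact decompositions into equally sized rainbow forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $m$ be large, and let $G$ be a simple graph with $km$ edges in which no color is used more than $m$ times. Xu showed that if $k\le2m$, then $G$ contains $(1-o(1))m$ edge-disjoint rainbow forests with $k$ edges each. We show that $G$ decomposes into exactly $m$ such forests. More generally, for $k\le2m+1$ the decomposition exists if and only if $G$ is a union of $m$ forests, and this equivalence fails for every $k\ge2m+2$. If $G$ is a union of at most $(1-\varepsilon)m$ forests, the decomposition exists for all $k\le m/\varepsilon$.
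\end{abstract}
\maketitle

\section{Introduction}
When can the $km$ edges of an edge-colored graph be divided into $m$ rainbow forests of size $k$? Our graphs are finite and simple, the \emph{size} of a forest counts its edges, and an edge set is \emph{rainbow} if it repeats no color. Two conditions are necessary. The coloring must be \emph{globally $m$-bounded}, meaning that no color is used more than $m$ times. The graph must also have \emph{arboricity} at most $m$, meaning that it is a union of $m$ forests. By the theorem of Nash-Williams, the second condition says that every nonempty vertex set $U$ spans at most $m(|U|-1)$ edges. It holds automatically when $k\le2m$.

Montgomery, Pokrovskiy, and Sudakov~\cite[Conjecture~10.2]{MPS} conjectured that a proper, globally $m$-bounded coloring always admits $(1-o(1))m$ edge-disjoint rainbow forests of size $k$. Xu~\cite{Xu} pointed out that for $k>2m$ the graph may have too few vertices to contain even one. For $k\le2m$, Xu obtained $(1-o(1))m$ forests without assuming that the coloring is proper. We remove the error term and determine the exact range in which the two necessary conditions suffice.

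\begin{theorem}\label{thm:main}
There is $m_0$ such that the following holds for all $m\ge m_0$ and $1\le k\le2m+1$. Every globally $m$-bounded edge-colored graph with $km$ edges and arboricity at most $m$ decomposes into $m$ rainbow forests of size $k$. In particular, for $k\le2m$ no assumption on the arboricity is needed.
\end{theorem}

The statement is false for every $m\ge2$ and $k\ge2m+2$. Start with a rainbow $K_{2m}$ and a disjoint triangle $v_1v_2v_3$. Join each $v_i$ to $m-1$ clique vertices. Give these edges, and the triangle edge opposite $v_i$, a new color $i$. The graph has $(2m+2)m$ edges. It is a union of $m$ spanning trees, since both the clique and the multigraph obtained by contracting it are. In a rainbow decomposition each tree would contain a spanning tree of the clique and one edge of each new color. Using exactly one or all three triangle edges would create a cycle. So each tree would use an even number of the three triangle edges, which is impossible. For larger $k$, add disjoint monochromatic matchings of size $m$ in new colors. The example adapts the familiar obstruction in a properly $3$-colored $K_4$, and its version with parallel edges due to Harvey, Kir\'aly, and Lau~\cite{HKL}.

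A little room in the arboricity removes such obstructions in any linear range.

\begin{theorem}\label{thm:room}
For every $\varepsilon>0$ there is $m_0$ such that the following holds for all $m\ge m_0$ and $1\le k\le m/\varepsilon$. Every globally $m$-bounded edge-colored graph with $km$ edges and arboricity at most $(1-\varepsilon)m$ decomposes into $m$ rainbow forests of size $k$.
\end{theorem}

The closest exact result is that of Glock, K\"uhn, Montgomery, and Osthus~\cite{GKMO}. They decomposed every one-factorized $K_{2m}$ with $m$ large into isomorphic rainbow spanning trees, confirming a conjecture of Brualdi and Hollingsworth~\cite{BH} for large $m$. General theorems on matroid intersection cover our graphs by $2m-1$ rainbow forests~\cite{ABJKZ}, or by $(1+o(1))m$ of them~\cite{AMPSZ}, but they do not prescribe the sizes. Theorem~\ref{thm:main} also settles the packing question for colorings with no bound at all.

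\begin{coro}
Let $m\ge m_0$ and $1\le k\le2m$. A graph with color classes $E_c$ contains $m$ edge-disjoint rainbow forests of size $k$ if and only if $\sum_c\min\{|E_c|,m\}\ge km$.
\end{coro}
\begin{proof}
The inequality says that some subgraph with $km$ edges is globally $m$-bounded. This is necessary, and by Theorem~\ref{thm:main} it is sufficient.
\end{proof}

We do not compute $m_0$. The properly colored $K_4$ shows that $m_0>2$. We do not know whether $m_0=3$ works in Theorem~\ref{thm:main}; that would imply the whole Brualdi--Hollingsworth conjecture.

To remove a single forest we use Xu's method~\cite{Xu}: track edge counts on a family of test sets, sample sparse weights, and apply matroid intersection. We apply it to a pool that holds polylogarithmically many edges of each color and is repeatedly refilled. The leftover then lies in a set chosen in advance. We keep a few of the leftover edges and trade the others for reservoir edges of the same colors, which lets us form the last forests by matroid union. The traded edges are absorbed by forests in which certain edges of one color are interchangeable. This kind of absorber comes from~\cite{GKMO}. Its construction here must allow color classes that are stars or small cliques.

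\section{Edge weights and ranks}\label{sec:weights}
We prove the two theorems together. Suppose that one fails, and take a sequence of counterexamples $G$ with $m\to\infty$. Asymptotic notation refers to this sequence, and we pass to subsequences freely. We write w.h.p.\ for probability $1-o(1)$, and w.v.h.p.\ when the failure probability is smaller than every fixed power of $1/m$. Omitting immaterial rounding, put
\[
 \omega=m^{1/10000},\qquad p=\omega^{100},\qquad b=\log^{30}m,\qquad \rho=b\log^2m .
\]

As in~\cite{Xu}, we may add matchings of size $m$ on new vertices, each in one new color. Every forest of a decomposition takes exactly one edge from each. So we assume $k=2m+1$ for Theorem~\ref{thm:main}, and $2m+1\le k=O(m)$ for Theorem~\ref{thm:room}. Delete isolated vertices. Merge colors until all have more than $m/2$ edges, except possibly one, the \emph{small} color.

Let $E=E(G)$, and let $E_A$ be the set of edges with colors in $A$. Write $E(U)$ for the edges inside $U$, and $F_U=E\setminus E(U)$. Rank $r$ and span refer to the graphic matroid. For edge weights $x$, put $x(F)=\sum_{e\in F}x_e$. We use Chernoff bounds and the following standard results (see~\cite[Chapters~41 and~42]{Sch}).
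\begin{itemize}
\item[(E)] (Edmonds.) Suppose $x\ge0$, $x(E)=k$, $x(E_c)\le1$ for all $c$, and $x(F)\le r(F)$ for all $F$. Then $x$ is the mean of $\one_T$ for a random rainbow forest $T$ of size $k$.
\item[(R)] (Rado.) Let $r'$ be a matroid rank function on $F\subseteq E$. The color sets of rainbow independent subsets of $F$ form a matroid, in which $A$ has rank $\min_{A'\subseteq A}\{r'(F\cap E_{A'})+|A\setminus A'|\}$.
\item[(U)] (Matroid union.) If matroid rank functions $r_1,\dots,r_s$ on one ground set satisfy $\sum_jr_j(F)\ge|F|$ for all $F$, then the ground set has a partition whose $j$th part is independent for $r_j$.
\item[(L)] Given two laminar families on a set and $s\ge1$, the set has a partition into $s$ parts, each meeting every member $F$ in $\lfloor|F|/s\rfloor$ or $\lceil|F|/s\rceil$ elements. (The incidence matrix is totally unimodular, which gives one part. Remove it and use induction.)
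\end{itemize}

\step{Nearly tight sets}
For nonempty $U$ put $\sigma_U=|U|-1-|E(U)|/m\ge0$ and $k_U=k+1-|U|$. Put also $q_U=|F_U|/m$, which equals $\sigma_U+k_U$. Simplicity gives
\begin{equation}\label{eq:simple}
 \sigma_U\ge|U|/4\quad(2\le|U|\le m),\qquad
 \sigma_U\ge(2m-|U|)/2\quad(m<|U|<2m).
\end{equation}
Call $G$ \emph{sparse} if $\sigma_U>p$ whenever $|U|>m$, and \emph{dense} otherwise. The graphs of Theorem~\ref{thm:room} are sparse. Put $p_0=p$ in the sparse case and $p_0=0$ in the dense case.

In the dense case take $U$ with $|U|>m$ and $\sigma_U\le p$. Then $|U|=2m+O(p)$, and $U$ contains $O(pm)$ nonadjacent pairs. Delete from $U$ the $O(p)$ vertices with more than $m/200$ nonneighbors in $U$. The resulting \emph{core} $C$ has $2m+O(p)$ vertices and induces minimum degree at least $1.99m$. The set $X=F_C$ has $O(pm)$ edges. We call the edges of $E(C)$ \emph{core edges}.

Still in the dense case, consider the sets with $2\le|U|\le k$ and $\sigma_U\le0.01$. They have $2m$ or $2m+1$ vertices by~\eqref{eq:simple}. Any two share an edge, and $\sigma_{U\cap U'}\le\sigma_U+\sigma_{U'}$ by submodularity. So two distinct ones meet in a $2m$-set with $\sigma\le0.02$. By the same argument there is at most one such $2m$-set, and at most two outside vertices send $0.99m$ edges to it. Thus at most three sets are being considered.

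After passing to a subsequence, there is a constant $0<\delta\le0.01$ such that each set with $2\le|U|\le k$ has either $\sigma_U\ge10\delta$ or $\sigma_U=o(1)$. Call the latter sets \emph{critical}. They are closed under intersection. If any exist, let $U_0$ be the smallest, put $X_0=F_{U_0}$, and construct the core from $U_0$. Note that $C=U_0$ when $|U_0|=2m$. If none exist, put $X_0=\varnothing$. In the sparse case no set is critical and $\delta=0.01$.

Two edges lie in the same \emph{cell} if they have the same color and belong to the same sets $F_U$ with $U$ critical. A cell is \emph{major} if it avoids $X_0$ and has at least $\delta m$ edges. Let $X_1\supseteq X_0$ be the union of the other cells. Since $|X_0|\le(2+o(1))m$, the set $X_1\setminus X_0$ consists of at most five cells and has at most $5\delta m$ edges.

\step{A seminorm}
Let $V_0$ be the set of vertices of degree at least $m/2$, so $|V_0|=O(m)$. The following sets of $O(m)$ edges are \emph{tests}:
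\begin{itemize}
\item the edges from $v$ to $V_0$ for each $v\in V_0$, and all edges at $v$ for each $v\notin V_0$;
\item the parts of a partition of $F_{V_0}$ into $\lceil|F_{V_0}|/m\rceil$ sets of at most $m$ edges;
\item the color classes, $X_1$, and $F_U$ for each critical $U$.
\end{itemize}
Later we add polynomially many subsets of these sets as further tests. For real weights $\xi$, let $\|\xi\|$ be the larger of $\max_D|\xi(D)|$, over tests $D$, and the operator norm of the $\xi$-weighted adjacency matrix of $G[V_0]$. Bounding row sums gives $\|\xi\|\le\max_D\sum_{e\in D}|\xi_e|$. Also, $\|\xi\|$ is the operator norm of a symmetric matrix of polynomial order that depends linearly on $\xi$. By the matrix Azuma inequality~\cite[Theorem~7.1]{Tropp}, martingale differences with deterministic bounds $\|\xi_i\|\le a_i$ therefore satisfy, w.v.h.p.,
\begin{equation}\label{eq:azuma}
 \Bigl\|\sum_i\xi_i\Bigr\|\le\Bigl(\sum_ia_i^2\Bigr)^{1/2}\log m .
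\end{equation}
Call $x$ \emph{balanced} if $x\ge0$, $x(E)=k$, $x(E_c)\le1$ for all $c$, and $\|x-\one_E/m\|=o(1)$. The $o(1)$ will be uniform over all the weights we use.

\begin{lemma}\label{lem:rank}
There is a constant $0<\gamma<1$ such that, with
\[
 \phi(t)=t+\gamma\min\{t,\ k-t+p_0\}-2,
\]
every balanced $x$ satisfies $r(F)\ge\phi(x(F))$ for all $F\subseteq E$. If $x(F_U)\ge k_U$ for every critical $U$, then also $r(F)\ge x(F)$ for all $F$.
\end{lemma}
\begin{proof}
Put $\sigma_U(x)=|U|-1-x(E(U))$ and $\mu_U=\min\{|U|,q_U+p_0\}$. We claim that $\sigma_U(x)=\Omega(\mu_U)$ for all noncritical $U$ with $|U|\ge2$, where in the dense case we also require $|U|\le k$. For $x=\one_E/m$ this is immediate under the hypothesis of Theorem~\ref{thm:room}. For $k=2m+1$ it follows from~\eqref{eq:simple} and the definitions, since $q_U\le7\sigma_U$ when $m<|U|<2m$, and $q_U\le\sigma_U+2$ when $|U|\ge2m$.

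Let $\xi=x-\one_E/m$, and first suppose $U\subseteq V_0$. The adjacency matrix gives $|\xi(E(U))|\le\|\xi\||U|$. The set $W=V_0\setminus U$ has at most $4q_U$ vertices. If $D_v$ denotes the set of edges from $v$ to $V_0$, then
\[
 -\xi(E(U))=\xi(F_{V_0})+\sum_{v\in W}\xi(D_v)-\xi(E(W))=O\bigl(\|\xi\|(q_U+1)\bigr).
\]
So $\xi(E(U))=o(\mu_U)$, and the claim holds for $U$. Build any other $U$ from $U\cap V_0$, or from one vertex if this intersection is empty. Each added vertex raises $\sigma_U(x)$ by at least $0.4$ and $\mu_U$ by at most $1$. If the starting set is a singleton or is critical, it has $\sigma(x)\ge-o(1)$ and $\mu\le3$. The claim follows.

The second assertion follows by summing $\sigma_U(x)\ge0$ over the components of $F$. The first is trivial in the dense case if $r(F)\ge k-2$. In all other cases the claim applies to each nontrivial component $U$ of $F$. As $q_U\ge k-r(F)$, summing gives $r(F)-x(F)\ge\gamma'\min\{r(F),k-r(F)+p_0\}$ for a constant $\gamma'>0$. Take $\gamma=\gamma'/(1+\gamma')$.
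\end{proof}

Note that $\phi$ is increasing and $2$-Lipschitz. Given a balanced $x$ and a partition of $E$ into monochromatic classes, define a \emph{$K$-sample} $z$ as follows. From each class $\Gamma$ of positive weight make $K$ independent draws with probabilities proportional to $x$. Each draw adds $x(\Gamma)/K$ to the weight of its edge. Thus $z$ has mean $x$ and agrees with $x$ on the total of every class.

\begin{lemma}\label{lem:sample}
If $K\ge\log^{10}m$, then w.v.h.p.\ $\|z-x\|=O(\log^{-2}m)$. If $K=\omega^{15}$ and $\max_ex_e=O(1/m)$, each of the following also holds w.h.p.
\begin{itemize}
\item[(a)] Fix $Y\subseteq E$ and $t^*$ such that $Y$ together with any $t\le t^*$ edges spans $o((t+1)m)$ edges. Then $z(F)\le(t+1)/4$ for every $F$ with $t=r(Y\cup F)-r(Y)\le t^*$.
\item[(b)] In the dense case, fix $\omega^{-14}/2\le\tau\le1$ and a graph $J$ on $C$ whose edges have $x_e\ge1/(2m)$. Let $B$ be any color set such that at most $\tau m/8$ vertices have degree below $1.5m$ in $J-E_B$. Then one component of the sampled part of $J-E_B$ contains all but at most $|B|/\log m$ of the vertices of degree at least $\tau m$ in $J-E_B$.
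\end{itemize}
\end{lemma}
\begin{proof}
A $1$-sample has weight at most $\log^2m$ on every test w.v.h.p. Conditioning on this changes its mean negligibly. Since $z$ is an average of $K$ independent $1$-samples, \eqref{eq:azuma} gives the first assertion.

For (a), there are at most $|E|^t$ spans to consider, each of $x$-weight $o(t+1)$. Each has $z$-weight above $(t+1)/4$ with probability at most $e^{-K(t+1)/4}$.

For (b), let $V_B$ be the set of vertices of degree at least $\tau m$. If the conclusion fails, some $W\subseteq V_B$ with $|B|/\log m<|W|\le|V_B|/2$ sends no sampled edge of $J-E_B$ to $V_B\setminus W$. If $|W|\le\tau m/4$, each vertex of $W$ has at least $\tau m/2$ neighbors there in $J-E_B$. Otherwise at least half of them have $0.3m$ such neighbors. The cut thus has $x$-weight at least $\tau|W|/16$ and is missed with probability at most $e^{-K\tau|W|/16}$. There are $e^{O(w\log^2m)}$ pairs $(B,W)$ with $|W|=w$, and $K\tau\ge\omega/2$.
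\end{proof}

\section{Packing all but a few forests}\label{sec:pool}
A \emph{row} is a rainbow set of $k$ edges with at most three edges in $X_0$ and at least $k_U$ edges in $F_U$ for each critical $U$. It need not be a forest. Its \emph{type} is the set of critical $U$ for which it has more than $k_U$ such edges. A row of empty type is \emph{ordinary}. Every row has at most eight edges in $X_1$.

We can partition $E$ into $m$ rows. Apply (L) to the color classes and to the family consisting of $E$ and the critical $F_U$. The latter is a chain unless the critical sets are $C$, $C+v$, and $C+v'$. In that case $|F_{C+v}\cup F_{C+v'}|=|X_0|\ge2m$, so these two sets contain disjoint $m$-subsets, which we use in their place. Fix this partition. The number $d$ of its nonordinary rows is $o(m)$.

The rows will be grouped into a sequence of $(1-o(1))m/b$ \emph{blocks}. Each block has $b$ rows, except that the first has between $b$ and $2b$. We allocate the nonordinary rows now, counting blocks from the end. Put $g=\max\{b/\log m,4bd/m\}=o(b)$. If a type has fewer than $g$ rows, they all go to the last block. Otherwise divide them into groups of between $g$ and $2g$ rows, and put one group in each of the last few blocks. This uses at most $m/(4b)$ blocks and gives each block $o(b)$ rows. It also ensures the following.
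\begin{itemize}
\item[($*$)] For each critical $U$, the blocks containing a row with $U$ in its type form a final segment. All of them, except possibly the last, contain at least $b/\log m$ such rows.
\end{itemize}
A set $Z$ of $sk$ edges is \emph{balanced} if $\one_Z/s$ is. To \emph{shuffle} a family of disjoint rows, permute their edges uniformly and independently within each cell.

\begin{lemma}\label{lem:block}
Suppose $\|\one_{E\setminus E'}\|=o(m)$ and $E'$ is partitioned into rows, all but $o(m)$ of them ordinary. Prescribe $o(b)$ nonordinary rows, add uniformly chosen ordinary rows to reach a given total between $b$ and $2b$, and shuffle all the rows of $E'$. Then the union of the chosen rows is balanced w.v.h.p.
\end{lemma}
\begin{proof}
Each major cell has $\Omega(m)$ edges in $E'$. After shuffling, any $j$ specified rows therefore meet each test in $O(j+\log^2m)$ edges w.v.h.p. So every row has norm $O(\log^2m)$, the prescribed rows contribute $o(b)$, and the mean ordinary row is within $o(1)$ of $\one_E/m$. Fix such a shuffle and draw the ordinary rows one by one. Their conditional means remain within $o(1)$ of $\one_E/m$, and~\eqref{eq:azuma} applies.
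\end{proof}

\begin{lemma}\label{lem:pool}
Take disjoint balanced blocks as above, satisfying $(*)$. Their union decomposes into rainbow forests of size $k$ and a balanced set $Z$ of $2bk$ edges. The set $Z$ lies in the last $\rho/b$ blocks, and $|Z\cap F_U|\ge2bk_U$ for every critical $U$.
\end{lemma}
\begin{proof}
Start with the first block as a pool. Remove forests until $bk$ edges remain, add the next block, and repeat. Stop as soon as the last block has been added. When the pool has $sk$ edges, let $x$ give each of them weight $1/s$. Removing $T$ changes $x$ by $(x-\one_T)/(s-1)$. Adding a block averages $x$ with the normalized block. Hence
\begin{equation}\label{eq:pool}
 x=\bar x+\sum_i\alpha_i(x_i-\one_{T_i}).
\end{equation}
Here $\bar x$ is a convex combination of normalized blocks in which the latest has coefficient at least $1/2$. The $\alpha_i$ are deterministic, with $0<\alpha_i\le2^{-j}/b$ if $j$ blocks have been added since step $i$. So $\sum\alpha_i^2=O(1/b)$. We abort if the sum in~\eqref{eq:pool} ever has norm above $\log^{-3}m$.

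Call a critical $U$ \emph{tight} while it belongs to the type of no row added so far. We maintain $x(E_c)\le1$ for all $c$, and $x(F_U)=k_U$ for tight $U$. Thus $x$ is balanced. By $(*)$, whenever a forest is to be chosen, the other critical sets have $x(F_U)\ge k_U+1/(3\log m)$.

Let $L=\log^{10}m$. Take an $L$-sample $z$, with classes determined by color and by membership in the tight sets $F_U$. Condition on the first conclusion of Lemma~\ref{lem:sample}. By Lemma~\ref{lem:rank} and (E), we can choose a random rainbow forest $T$ of size $k$ with mean $z$. It meets every color of weight one. Every forest of size $k$ has at least $k_U$ edges in $F_U$, so $T$ has exactly $k_U$ there if $U$ is tight. Both invariants are preserved, and the mean of $\one_T$ differs from $x$ by less than any power of $1/m$.

Outside the tight sets $F_U$, at most five classes have weight below $1/200$. So all but $O(1)$ edges of $T$ have $z_e\ge1/(200L)$, whence $\|\one_T\|=O(L)$. By~\eqref{eq:azuma}, w.v.h.p.\ the sum in~\eqref{eq:pool} always has norm $O(L\log m/\sqrt b)=O(\log^{-4}m)$, and we never abort. Finally, an edge survives a round that halves the pool with conditional probability at most $1/2+o(1)$. So w.h.p.\ no edge survives $\log^2m-1$ such rounds. Take $Z$ to be the final pool.
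\end{proof}

\section{Short rainbow connections}\label{sec:connect}
If there are at most $k+p$ colors, call a color \emph{short} when it has at most $m-\sqrt m$ edges. If there are more, no color is short. Either way, at most $p\sqrt m$ colors are short. We now define a set $\Xi$ of \emph{exceptional} edges, which we shall not try to absorb. In the sparse case $\Xi$ is the small color class, if there is one. For the rest of this section $G$ is dense.

A color is \emph{heavy} at $v\in C$ if it occurs on more than $m/p$ core edges at $v$, and \emph{light} at $v$ otherwise. An edge is light at $v$ if its color is. Each color is heavy at $O(p)$ vertices, and each vertex has $O(p)$ heavy colors. Two vertices are \emph{related} if some color is heavy at both, so each vertex is related to $O(p^2)$ others.

Call $v\in C$ \emph{poor} if fewer than $m\omega^{-14}$ of its core edges are light at $v$. An edge with unrelated ends is light at one of them. If there are $n$ poor vertices, then $\binom n2\le nm\omega^{-14}+O(p^2m)$, and so $n=O(m\omega^{-14})$.

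A color is \emph{banned} if it is small or short, has at least $\sqrt m$ edges in $X$, or has at least $m\omega^{-7}$ core edges meeting poor vertices. There are $O(m\omega^{-7})$ banned colors. Let $H$ consist of the core edges with unrelated ends and unbanned colors. It omits $O(m^2\omega^{-7})$ pairs of $C$. A vertex $v$ is \emph{good} if at least $m/\omega$ of its $H$-edges are light at $v$, and at least $m/\omega$ are light at their other ends. The count used for poor vertices shows that all but $O(m/\omega)$ core vertices are good.

Put in $\Xi$ the $O(m^2/\omega)$ edges of $G$ that are not $H$-edges between good vertices. Then add every color class containing more than $m\omega^{-1/2}$ of those edges. We have $X\cup X_1\subseteq\Xi$ and $|\Xi|=O(m^2\omega^{-1/2})$. A color class not contained in $\Xi$ is unbanned and has $o(m)$ edges in $\Xi$, and its other edges lie in one major cell.

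\begin{lemma}\label{lem:tree}
Color $K_N$ with at most $N/2+\beta$ edges of each color, where $\beta\ge0$. For every vertex $v$ and color $c$, some rainbow tree contains $v$, avoids $c$, and misses at most $2\beta+1$ vertices.
\end{lemma}
\begin{proof}
Take a largest rainbow tree containing $v$ and avoiding $c$. Let $U$ be its vertex set, $u=|U|$, and $n=N-u>0$. Form the direct sum of the graphic matroid on $U$ and the uniform matroid of rank one on the edges leaving $U$. By maximality it has no rainbow base avoiding $c$. By (R) there is a set $B$ of $t$ colors, including $c$, such that the edges of other colors have rank at most $u-t$. Our tree already supplies $u-t$ such edges. So every edge leaving $U$ has its color in $B$, and deleting these colors splits $U$ into $t\le u$ components. At least $(t-1)u/2$ edges join different components. Hence
\[
 (t-1)u/2+un\le t\bigl((u+n)/2+\beta\bigr).
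\]
This gives $u(n-1/2)\le t(n/2+\beta)\le u(n/2+\beta)$, so $n\le2\beta+1$.
\end{proof}

\begin{lemma}\label{lem:connect}
Let $\{v_1\},\{v_2\},L_1,L_2$ be disjoint sets of good vertices, called terminals, with $|L_1\cup L_2|\le2\rho$. Suppose the vertices of $L_1\cup L_2$ are pairwise unrelated and a color $c$ is light at all of them. Forbid a subgraph of $H$ of maximum degree at most $m^{0.8}$. Put $N=\omega^3$, and draw $2N$ core vertices independently and uniformly.

Then w.h.p.\ the unforbidden edges of $H$ contain vertex-disjoint trees $T_1,T_2$ with $L_i+v_i\subseteq V(T_i)$, whose union is rainbow and avoids $c$. Each of their edges joins a drawn vertex to a drawn vertex or a terminal.
\end{lemma}
\begin{proof}
Let $V_1,V_2$ be the two halves of the draw. As $N^2\omega^{-7}=o(1)$, w.h.p.\ the drawn vertices are distinct nonterminals and form an unforbidden clique in $H$. We consider three kinds of $H$-edges. \emph{Inner edges} lie inside $V_1$ or $V_2$. \emph{Root edges} join $v_i$ to $V_i$ and are light at $v_i$. \emph{Leaf edges} join $L_i$ to $V_i$ and are light at the end in $V_i$.

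For specified positions in the draw, each of the following events has probability $O(1/p)$:
\begin{itemize}
\item one of these edges has color $c$;
\item two vertex-disjoint ones have the same color;
\item a leaf edge has the color of an adjacent inner edge.
\end{itemize}
For two leaf edges, use that their common color would be light at one of the two unrelated terminals. In the remaining cases, expose last a vertex or pair that has only an $O(1/p)$ chance of producing the required color. Since $N^4/p=o(1)$, w.h.p.\ none of these events occurs.

Each color then forms a star or a triangle inside $V_i$. Since $|C|=2m+O(p)$, w.h.p.\ all these stars have at most $N/2+\beta$ edges, where $\beta=\sqrt N\log m$. Also w.h.p.\ every terminal has at least $N/(5\omega)$ unforbidden root or leaf edges. Choose such an edge $v_iw_i$, and apply Lemma~\ref{lem:tree} in $V_i$ to $w_i$ and the color of $v_iw_i$. As $\beta+\rho=o(N/\omega)$, leaf edges can attach $L_i$ to distinct vertices of the resulting tree other than $w_i$. The excluded events show that the union is rainbow and avoids $c$.
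\end{proof}

\section{The last forests}\label{sec:last}
Add the sets $E_c\setminus\Xi$ as tests. In the dense case let $C^+=U_0$ if there is a critical set, and $C^+=C$ otherwise. For each $v\in C^+$, add as a test the set of edges of $\Xi\setminus X_1$ from $v$ to $C^+$.

\begin{lemma}\label{lem:last}
We can add further tests and choose the last $\rho/b$ blocks, a color set $S$, and an edge set $R$, as follows. The blocks are balanced and contain their allocated nonordinary rows, after shuffling. Let $Z^*$ be their union and $Y=Z^*\cap E_S$.
\begin{itemize}
\item[(i)] $Z^*\setminus Y\subseteq R\subseteq E\setminus(\Xi\cup E_S)$ and $\|\one_R\|\le\omega^{16}$.
\item[(ii)] For every $Z\subseteq Z^*$ with the properties in Lemma~\ref{lem:pool}, there are $2b$ edge-disjoint rainbow forests of size $k$ in $(Z\cap Y)\cup(R\setminus Z^*)$. They cover $Z\cap Y$, and together they have as many edges of each color as $Z$.
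\end{itemize}
\end{lemma}
\begin{proof}
Choose the blocks at random as in Lemma~\ref{lem:block}, with $E'=E$. Put $t_0=m\omega^{-1/4}$ and $s=2b$. In the sparse case let $S$ consist of the small color, if there is one. Then $|Y|\le\rho$. The first two steps concern the dense case.

\step{Avoiding cycles}
We use the following observation twice. Let $Y_0,Y_1,J$ be fixed disjoint edge sets with $|Y_0|\le p^2$, $|Y_1|\le m\omega^{-1/3}$ and $|J|\le m^2\omega^{-1/3}$. Suppose $Y_1$ consists of core edges and its components have $m^{o(1)}$ vertices. Let $Y_2\subseteq J$ be random, with $\Prob(F\subseteq Y_2)\le\pi^{|F|}$ for all $F$, where $\pi=O(\rho/m)$. Then w.h.p.\ no edge of $Y_2$ lies on a cycle of $Y_0\cup Y_1\cup Y_2$, and the components of $Y_1\cup(Y_2\setminus X)$ have $m^{o(1)}$ vertices.

To see this, let $\mathsf A$ be the adjacency matrix of $J$. Let $\mathsf B_{uv}$ be $1$ if $u=v$ or $Y_1$ connects $u$ to $v$, and $0$ otherwise. The matrix $\mathsf M=\pi\mathsf A\mathsf B$ has Frobenius norm at most $\omega^{-1/7}$ and trace at most $\pi|Y_1|m^{o(1)}=o(1)$. So a cycle of $Y_1\cup Y_2$ meeting $Y_2$ exists with probability at most $\sum_{\ell\ge1}\operatorname{tr}\mathsf M^\ell=o(1)$.

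All degrees in $G$ are $O(pm)$, so the rows and columns of $\mathsf M$ have Euclidean norm at most $m^{-0.49}$. Two given vertices are therefore joined by a path of $Y_1\cup Y_2$ meeting $Y_2$ with probability at most $\sum_{\ell\ge1}(\mathsf B\mathsf M^\ell)_{uv}\le m^{-0.9}$. Summing over pairs of ends of $Y_0$ excludes the other cycles. Finally, a path of $Y_1\cup Y_2$ between core vertices with $\ell$ edges of $Y_2$ exists with probability at most $|C|m^{o(1)}\omega^{-\ell/7}$, which is $o(1)$ for a large constant $\ell$. Since w.h.p.\ $Y_2\setminus X$ has maximum degree $O(\rho)$, the observation follows.

\step{Choosing $S$}
Expose the choice of rows and the shuffle on $X_1$. Apply the observation with $Y_0=Z^*\cap X_1$, $Y_1=\varnothing$, $J=\Xi\setminus X_1$ and $Y_2=Z^*\cap J$. Now expose the positions of all exceptional edges. By Markov's inequality, w.h.p.\ $|Z^*\cap(X\cup X_1)|\le p^2$ and $|Z^*\cap\Xi|\le m^{1+o(1)}\omega^{-1/2}$. Let $S_0$ contain the colors of $Z^*\cap\Xi$ and all colors whose classes lie in $\Xi$.

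For a color set $S$, let $W(S)$ be the set of vertices with at least $1.5m$ core edges in $\Xi\cup E_S$. If $|S|=o(m)$, then $|W(S)|=o(m)$. Counting the edges meeting $W(S)$, and using simplicity, then gives $|W(S)|\le0.7(|\Xi|+|E_S|)/m$. Among the sets $S\supseteq S_0$ with $|S|\le m\omega^{-1/5}$, choose one maximizing $|W(S)|-0.8|E_S|/m$. Put $W=W(S)$. Comparison with $S_0$ gives $|E_S|\le7|\Xi|+8|E_{S_0}|$, so $|S|\le m^{1+o(1)}\omega^{-1/2}$. Maximality also gives
\begin{equation}\label{eq:closed}
 |W(S\cup B)\setminus W|\le0.8|E_B|/m\qquad(|B|\le3t_0).
\end{equation}

The nonexceptional edges are still uniformly shuffled over their positions. By the tests $E_c\setminus\Xi$, w.h.p.\ each block has $(1+o(1))b|E_c\setminus\Xi|/m$ such positions of color $c$. For each $w\in W$, add as a test the set of edges of $E_S\setminus\Xi$ at $w$. By Chernoff bounds, w.h.p.\ the blocks are balanced for these tests too.

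Apply the observation again, with $Y_0=Z^*\cap(X\cup X_1)$, $Y_1=(Z^*\cap\Xi)\setminus Y_0$ and $J=E_S\setminus\Xi$. Fix an outcome in which all these conclusions hold. Then every cycle of $Y$ lies in $X_1$, and $|Y|\le\rho|S|=o(t_0)$. Moreover, $Y$ together with any $t\le t_0$ edges spans at most
\[
 |Y|m^{o(1)}+(t+p^2)^2m^{o(1)}=o((t+1)m)
\]
edges. This last bound also holds in the sparse case.

\step{The reservoir}
Choose $R_1,\dots,R_s$ in turn. At step $j$, give each edge of $\Xi\cup E_S$ weight $1/m$. For $c\notin S$, spread weight $|E_c\setminus\Xi|/m$ evenly over the edges of $E_c\setminus\Xi$ outside $Z^*$ and the earlier $R_i$. Take an $\omega^{15}$-sample $z_j$ with classes $E_c\cap\Xi$ and $E_c\setminus\Xi$. Let $R_j$ be the set of sampled edges outside $\Xi\cup E_S$.

We require all conclusions of Lemma~\ref{lem:sample}. In (a) we use $Y$ and $t^*=t_0$. In (b) we take $\tau=0.4$, and $J$ consists of the edges outside $\Xi\cup E_S$ that were given positive weight. Each edge of $R_j$ has sampled weight $\Omega(\omega^{-15})$, so $\|\one_{R_j}\|=O(\omega^{15})$. The weights at every step are therefore balanced, and $R=(Z^*\setminus Y)\cup\bigcup_jR_j$ satisfies (i).

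\step{Dividing $Z\cap Y$}
Let $Z$ be given. We shall partition $Z\cap Y$ into rainbow forests $P_1,\dots,P_s$ whose sizes differ by at most one. In the sparse case each part takes at most one edge. In the dense case we also require the following.
\begin{itemize}
\item[($**$)] After $C\setminus W$ is identified to one vertex, each $P_j$ has rank at least $k+1-|C\setminus W|$.
\end{itemize}

Put $W^+=W\cup(C^+\setminus C)$. If $v\in C^+\setminus C$, then $C^+-v$ is not critical, so $v$ has at least $(1+9\delta)m$ neighbors in $C^+$. Our tests now show that every vertex of $W^+$ has degree above $s$ in the forest $(Z\cap Y\cap E(C^+))\setminus X_1$. Root its components and let each vertex of $W^+$ \emph{own} $s$ edges to its children.

Next assign as many edges of $Z\cap F_{C^+}$ as possible to owners. The owner must be an end outside $C^+$ and may own at most $s$ edges. By K\H onig's theorem and Lemma~\ref{lem:rank}, the set $X'$ of these assigned edges has size
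\[
 \min_{U\cap C^+=\varnothing}\bigl(s|U|+|Z\cap F_{C^+\cup U}|\bigr)\ge s(k+1-|C^+|).
\]
Apply (L) on $Z\cap Y$. The first family consists of the color classes. The second consists of the sets with a common owner, $X'$, $F_{C^+}$, the whole set, and also $X_1$ if there is a critical set. Each part gets at least $k+1-|C\setminus W|$ edges with distinct owners outside $C\setminus W$. Direct these edges away from their owners. After the identification, any cycle among them would be directed and would avoid the new vertex. Hence every part that is a forest satisfies $(**)$.

Cycles lie in $X_1$. Each part has at most one edge there if no set is critical, at most two if $|U_0|=2m+1$, and at most three if $|U_0|=2m$. Only the last case needs more work.

\step{Removing triangles}
Suppose $|U_0|=2m$, so that $C=C^+=U_0$. Each part has two or three edges of $X$, and all but $o(s)$ parts have two. Call two edges of $X$ \emph{parallel} if they join the same outside vertex to $C$. Call a part \emph{valid} if it has two nonparallel edges of $X$. Initially all parts are valid. A valid forest with an edge owned by each vertex of $W$ satisfies $(**)$. A cycle in a valid part must be a triangle inside $X$.

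Given two parts and two disjoint pairs of $X$-edges in their union, (L) lets us \emph{mix} the parts so that both pairs are separated. In doing so we divide the colors, the edges owned by each $w\in W$, the sets $X$ and $X_1$, and the whole union as evenly as possible.

Suppose a part contains a triangle $e_1,e_2,e_3$. We first arrange that some part has just two $X$-edges $f_1,f_2$, and that they form no triangle with any $e_i$. If there is no such part, then three parts have $X$-edges $\{g_j,g_j'\}=\{vu_j,v'u_j\}$, $j=1,2,3$, for a single edge $vv'$. In each of the next mixes, separate the two $X$-edges of each part. Mixing the first two parts gives either $\{g_1,g_2'\},\{g_2,g_1'\}$ or $\{g_1,g_2\},\{g_1',g_2'\}$. In the second case mix $\{g_1,g_2\}$ with the third part to get, by symmetry, $\{g_1,g_3'\}$ and $\{g_2,g_3\}$. Then mix the latter with $\{g_1',g_2'\}$. Either way all three parts end in the valid form $\{g_i,g_j'\}$. One has $i\ne j$, and its two disjoint edges serve as $f_1,f_2$.

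The edges $e_i$ are pairwise nonparallel. Label them so that $e_1$ avoids $C$, and hence is parallel to no other edge. Label $f_1,f_2$ so that $f_2$ is not parallel to $e_2$. Mix the two parts, separating $\{e_1,e_2\}$ and $\{e_3,f_2\}$. Both new parts are valid. Neither has a triangle, since $e_1e_2e_3$ is the only triangle among the five edges. Repeating this removes every triangle.

\step{Adding the other colors}
Write $y(A)=|Z\cap E_A|/s$ and $k_j=k-|P_j|$. For each partition $A\cup B$ of the colors outside $S$, we claim that $F=R_j\cap E_A$ satisfies
\begin{equation}\label{eq:last}
 r(P_j\cup F)-|P_j|\ge\min\{y(A),\ k_j-y(B)\}.
\end{equation}
For $c\notin S$, both $y(c)$ and $z_j(R_j\cap E_c)$ equal $(1+o(1))|E_c|/m$.

Suppose first that $0<y(A)\le t_0$. By submodularity the left side is at least $t=r(Y\cup F)-r(Y)$. If $t\le t_0$, Lemma~\ref{lem:sample}(a) gives $0.9y(A)\le(t+1)/4$. Since $y(A)\ge0.49$, this forces $t\ge1$ and then $t\ge y(A)$.

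Next suppose that $G$ is dense and $y(B)\le t_0$. Every core vertex outside $W(S\cup B)$ has degree at least $0.4m$ in $J-E_B$, and $o(m)$ vertices have degree below $1.5m$. By Lemma~\ref{lem:sample}(b) and~\eqref{eq:closed}, one component of $F$ misses at most $0.8|E_B|/m+|B|/\log m\le y(B)$ vertices of $C\setminus W$. Now $(**)$ gives $r(P_j\cup F)\ge k-y(B)$.

In the remaining case with $A\ne\varnothing$, put $\mu=\min\{y(A),y(B)+p_0\}$. Then $\mu\to\infty$, and both $|P_j|$ and $z_j(E\setminus R_j)$ are $o(\mu)$. Summing over whichever of $A,B$ has smaller weight gives $z_j(F)\ge y(A)-o(\mu)$. Lemma~\ref{lem:rank} yields $r(F)\ge y(A)+\gamma\mu-o(\mu)$. This proves~\eqref{eq:last}.

Apply (R) to $R_j$ after contracting $P_j$, and truncate at $k_j$. By~\eqref{eq:last} and $y(c)\le1$, the resulting matroid on colors has rank function
\[
 r_j(A)\ge\min\{\lceil y(A)\rceil,\ k_j-\lfloor y(B)\rfloor\}.
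\]
The $k_j$ differ by at most one, so one of the two terms attains the minimum for every $j$. Since $\sum_jk_j=s(y(A)+y(B))$, we get $\sum_jr_j(A)\ge sy(A)$ in either case. Replace each color $c\notin S$ by $sy(c)$ parallel copies and apply (U). The $j$th part has exactly $k_j$ colors. Its representatives in $R_j$ extend $P_j$ to the required forest.
\end{proof}

\section{Completing the decomposition}
Fix the objects given by Lemma~\ref{lem:last}.

\begin{lemma}\label{lem:seed}
There are a set $R'\subseteq E\setminus(R\cup Y)$, with as many edges in each cell as $Z^*\setminus Y$, and forests $Q_i\subseteq Q_i^+$ for $1\le i\le a=O(m\omega^{-34})$, with the following properties.
\begin{itemize}
\item[(i)] The $Q_i$ are rainbow and edge-disjoint. They cover $R$, avoid $Y\cup R'$, and lie in major cells. Also $|Q_i^+|\le\omega^{54}$, and $R'\cup\bigcup_iQ_i$ meets every test in at most $m^{0.8}$ edges.
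\item[(ii)] Let $T\supseteq Q_i$ be rainbow, with $T\cup Q_i^+$ a forest. Replacing any edges of $Q_i\cap R$ by edges of $R'$ of the same colors leaves $T$ a forest.
\item[(iii)] Each $Q_i$ avoids the small color and has at most one short color. In the dense case $Q_i=Q_i^+\subseteq H$, and its colors occur on $o(m)$ edges of $X$ and on $o(m)$ core edges at each poor vertex.
\end{itemize}
\end{lemma}
\begin{proof}
Put $h=\omega^{50}$, and note that $|R|=O(m\omega^{16})$. For each $c\notin S$ we need a set $R_c'$ of $|Z^*\cap E_c|\le\rho$ edges.

\step{The sparse case}
Greedily remove from $R$ rainbow forests of size $h$ without short colors. At most $2h^2+p\sqrt m\,\omega^{16}$ edges remain, and we take each as a forest by itself. These are the $Q_i$. Let $Q_i^+$ consist of $Q_i$ and the sets $R_c'$ for its colors.

Choose the edges of $R'$ one at a time. An edge of color $c$ must avoid $R$ and the earlier choices. It must also avoid the span of the union of those current sets $Q_i^+$ that contain color $c$. This union has at most $\omega^{67}$ edges, so at least $m/4$ choices remain. Choose uniformly. Every $Q_i^+$ stays a forest, and w.h.p.\ $R'$ meets each test in $O(\rho)$ edges.

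\step{The dense case}
For $c\notin S$, the set $E_c\setminus(\Xi\cup R)$ has at least $m/3$ edges. It therefore contains a star or a matching with $\sqrt m/3$ edges. Call its vertices \emph{leaves}, apart from the center of a star. Treating the colors in turn, choose $R_c'$ greedily inside this subgraph so that its leaves
\begin{itemize}
\item are pairwise unrelated, and have $c$ as a light color;
\item are distinct from and unrelated to all ends of edges in $R\cap E_c$;
\item have each served as a leaf for fewer than $m^{0.55}$ earlier colors.
\end{itemize}
The two ends of an $H$-edge are unrelated. So these rules exclude at most $m^{0.46}$ leaves at each step, and the choice is possible. Each vertex is a center for $O(\sqrt m)$ colors.

For $e\in R\cap E_c$, we choose terminals for Lemma~\ref{lem:connect} so that every edge of $R_c'+e$ joins $L_1+v_1$ to $L_2+v_2$. If $R_c'$ is a matching, or a star centered at an end of $e$, take $e=v_1v_2$ and distribute the leaves accordingly. Otherwise let $v_1$ be the center and $L_2$ the set of leaves. Let $L_1$ consist of an end of $e$ at which $c$ is light, and let $v_2$ be the other end. No vertex is a terminal for more than $m^{0.6}$ edges $e$.

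For each $e$ in turn, apply Lemma~\ref{lem:connect} conditioned on success, forbidding the core edges of $Y\cup R\cup R'$ and all edges used earlier. Together with $e$, the two trees form a rainbow tree $\Gamma_e$ on at most $3N$ vertices. Replacing $e$ by any edge of $R_c'$ gives a tree on the same vertex set.

Given the past, $\Gamma_e$ uses a specified nonterminal vertex with probability $O(N/m)$. It uses a specified color $c'\ne c$ with probability $O(N^2/m+N\sum_vd_{c'}(v)/m)$, where $v$ runs over its terminals and $d_{c'}$ is the degree in color $c'$. Summed over $e$, these bounds are $O(N^2\omega^{16}+Nm^{0.6})$. Stop if some vertex or color comes to lie in more than $m^{0.7}$ trees. Until then the forbidden graph has degrees below $m^{0.8}$, and Chernoff bounds show that w.h.p.\ we never stop.

Say that two trees conflict if they share a vertex or a color, or if they have colors that are heavy at a common vertex. Each tree conflicts with $O(Np^2m^{0.7})<m^{0.8}$ others. Color the conflict graph greedily and split its classes into groups of at most $h$ trees. Let the $Q_i$ be the unions of these groups. There are at most $|R|/h+m^{0.8}+1$ of them, and (i) and (ii) hold.

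The colors of $Q_i$ are unbanned, so they occur on at most $\omega^{54}\sqrt m$ edges of $X$. Those that are heavy at a given poor vertex come from a single tree. So the colors of $Q_i$ occur on at most $3Nm\omega^{-7}+\omega^{54}m/p=o(m)$ core edges at that vertex.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:room}]
We first extend the $Q_i$, one at a time, to edge-disjoint rainbow forests $T_i$ of size $k$ with $T_i\cup Q_i^+$ acyclic. An edge is \emph{free} if it lies outside $Y\cup R'\cup\bigcup_jQ_j$ and the forests already built. Each extension will add a set of free edges of norm $O(\omega^{15})$. The nonfree edges therefore always have norm $O(m\omega^{-19})$.

\step{The counts to be preserved}
Initially let $\ell$ be the number of ordinary rows outside $Z^*$, and let $n_\Gamma$ count their edges in the cell $\Gamma$. After building $T_i$, subtract its cell counts and decrease $\ell$ by one. We maintain that the counts total $k\ell$, that each color has count at most $\ell$, and that each critical $F_U$ has count $k_U\ell$. So $T_i$ must have exactly $k_U$ edges in each critical $F_U$. It must also contain every \emph{full} color, meaning one of count $\ell$. Throughout, $\ell=(1-o(1))m$, and the count of color $c$ falls below $\ell$ by at most $m-|E_c|$.

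At step $i$ write $Q=Q_i$ and $Q^+=Q_i^+$. Let $x$ spread weight $n_\Gamma/\ell$ evenly over the free edges of each cell $\Gamma$. In major cells these edges get weight $(1+o(1))/m$. Every other cell has at least $n_\Gamma$ free edges, so there $x_e\le1/\ell$. Also $x(X_1)=|X_1|/m+o(1)$. Hence $x$ is balanced. Let $z$ be an $\omega^{15}$-sample with the cells as classes, and put $y(A)=z(E_A)=x(E_A)$. The properties of $z$ used below hold simultaneously w.h.p., and we fix such an outcome.

If no set is critical, put $\bar r=r$. Otherwise consider the forests of size $k$ with exactly $k_U$ edges in each critical $F_U$. They form a face of the base polytope of the graphic matroid truncated at $k$, so they are the bases of a matroid. Let $\bar r$ be its rank function. By Lemma~\ref{lem:rank}, this face contains $z$. The set $E(U_0)$ is a direct summand on which $\bar r=r$, and $z(X_0)\le2$. In either case, for all $F$,
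\begin{equation}\label{eq:face}
 \bar r(F)\ge\max\{z(F),\ \phi(z(F))-4\}.
\end{equation}

\step{A rank estimate}
Put $t_1=\omega^{55}$. Let $A\cup B$ be any partition of the colors not on $Q$. Let $F$ consist of $Q^+$ and the sampled edges with colors in $A$. We claim that
\begin{equation}\label{eq:first}
 \bar r(F)>|Q^+|+y(A)-1,
\end{equation}
unless $G$ is dense and $y(B)\le t_1$, and that in this excepted case
\begin{equation}\label{eq:second}
 \bar r(F)\ge k-y(B)-1/2 .
\end{equation}
If $y(A)\le t_1$, we may assume $\bar r(F)-|Q^+|\le t_1$. Apply Lemma~\ref{lem:sample}(a), with $Q^+$ and $t^*=t_1$, to $F\setminus X_0$. Apply~\eqref{eq:face} to $F\cap X_0$. Together they give $y(A)\le\bar r(F)-|Q^+|+1/4$. If $y(A)>t_1$ and $y(B)+p_0>t_1$, then~\eqref{eq:face} gives $\bar r(F)\ge y(A)+\gamma t_1-6$. This proves~\eqref{eq:first}.

For~\eqref{eq:second}, let $J$ consist of the free core edges in major cells whose colors are not on $Q$. Put $\tau=\omega^{-14}/2$, and note that $|B|\le3y(B)+1$. A vertex of degree below $1.5m$ in $J-E_B$ has at least $0.4m$ edges with colors in $B$ or on $Q$. There are $O(t_1)$ such vertices. A vertex that is not poor loses only $O(m\omega^{-19}+t_1m/p)$ of its light edges, so it has degree at least $\tau m$. By Lemma~\ref{lem:seed}(iii), a poor vertex of smaller degree has at least $m$ edges in $E_B$. Lemma~\ref{lem:sample}(b) now gives a component of $F\cap E(C)$ that contains all of $C$ except at most $2|B|$ poor vertices and $|B|/\log m$ others.

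Consider a sampled edge outside the $\bar r$-span of $F$. Either its color is in $B$, or its color is on $Q$ and it lies in $X$ or meets one of these missing vertices. By Lemma~\ref{lem:seed}(iii) and Chernoff bounds, the colors of $Q$ have $z$-weight $o(1)$ on $X$ and on the core edges at each poor vertex. The core edges at any vertex have weight $O(1)$. So the span of $F$ has weight at least $k-(1+o(1))y(B)-o(1)$. The first bound in~\eqref{eq:face} gives~\eqref{eq:second} if $y(B)\le10/\gamma$, and the second gives it otherwise.

\step{Extending $Q$}
Contract $Q^+$ in the matroid $\bar r$, and apply (R) to the sampled edges whose colors are not on $Q$. Each of~\eqref{eq:first} and~\eqref{eq:second} implies $\bar r(F)-|Q^+|+|B|\ge k-|Q|$. The resulting matroid on colors thus has rank at least $k-|Q|$. We check that the full colors not on $Q$ are independent in it, and that there are at most $k-|Q|$ of them. Let $A$ be any set of these colors, so that $y(A)=|A|$.

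Suppose there are more than $k+p$ colors. Then $\sum_c(1-y(c))>p$, and all colors but one have $y(c)\ge1/2-o(1)$. So the colors that are not full have total weight at least $p/2$. It follows that $|A|\le k-p/2\le k-|Q|$ and $y(B)>t_1$. By~\eqref{eq:first}, $\bar r(F)\ge|Q^+|+|A|$.

Suppose instead that there are at most $k+p$ colors. A color that is not short has weight $1-O(m^{-1/2})$. By Lemma~\ref{lem:seed}(iii), the colors of $Q$ have total weight above $|Q|-1$, and weight $|Q|-o(1)$ in the dense case. Hence $|A|\le k-|Q|$. In the dense case we also have $k-y(B)=|A|+|Q^+|-o(1)$. Either estimate again gives $\bar r(F)\ge|Q^+|+|A|$.

We can therefore extend the full colors not on $Q$ to an independent set of $k-|Q|$ colors. Adding their representatives to $Q$ gives a forest $T_i$ that preserves the required counts. All but $O(1)$ of the added edges lie in major cells and have $z_e=\Omega(\omega^{-15})$. So the added set has norm $O(\omega^{15})$, as promised.

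\step{The decomposition}
Put $E'=E\setminus(Y\cup R'\cup\bigcup_iT_i)$. It avoids $R\cup Z^*$, and $\|\one_{E\setminus E'}\|=o(m)$. Since $Y\cup R'$ has the cell counts of $Z^*$, the cell counts of $E'$ are the final $n_\Gamma$ plus those of the nonordinary rows outside $Z^*$. Form these nonordinary rows anew from edges of $E'$ in the same cells. Divide the rest into $\ell$ ordinary rows by (L), as in Section~\ref{sec:pool}. Lemma~\ref{lem:block} groups all these rows into balanced blocks that respect our allocation. Follow them by the blocks of $Z^*$, so that $(*)$ holds.

Lemmas~\ref{lem:pool} and~\ref{lem:last}(ii) now give $m-a$ edge-disjoint rainbow forests of size $k$. Their union is $E'\cup Y\cup R''$, where $R''\subseteq R$ has as many edges of each color as $Z^*\setminus Y$, and hence as $R'$. Choose a color-preserving bijection from $R''$ to $R'$. In $T_1,\dots,T_a$, replace every edge of $R''$ by its image. By Lemma~\ref{lem:seed}(ii) these remain rainbow forests of size $k$. The $m$ forests now partition $E$, contrary to the choice of $G$.
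\end{proof}

\end{document}
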